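\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\into}{\hookrightarrow}
\newcommand{\imm}{\looparrowright}

\title[Regular homotopy classes of links]{Regular homotopy classes of links of hypersurface singularities in all dimensions}
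\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the links of isolated hypersurface singularities in $\C^{n+1}$, for every $n\ge3$, up to regular homotopy of the inclusion map and diffeomorphism of the source.
Besides the diffeomorphism type, the only invariant is the signature when $n$ is even and a certain height when $n=3,7$. For the other $n$ there is none.
We also extend Kinjo's immersions to all isolated hypersurface singularities and classify them.
Finally, for odd $n$, we realize all values of the homology and the height, with one family of possible exceptions.
In particular, every closed simply connected spin $5$-manifold is the link of an isolated hypersurface singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon(\C^{n+1},0)\to(\C,0)$ have an isolated singularity, with link $K^{2n-1}$, Milnor fiber $F^{2n}$ and Milnor number $\mu$.
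We regard the inclusion $f\colon K\into S^{2n+1}$ as an immersion.
Two immersions $f,f'$ of oriented manifolds are called \emph{equivalent} if $f$ is regularly homotopic to $f'\circ\psi$ for some orientation-preserving diffeomorphism $\psi$.
This is the oriented version of the image regular homotopy used in \cite{KNS14}.

\begin{problem}\label{Q1}
{\it When are the inclusion maps of two links equivalent?}
\end{problem}

For $n=2$, Tanabe \cite{Tan24} computed the complete invariants of $f$ given by Wu and Saeki--Sz\H{u}cs--Takase \cite{SST02}.
Together with \cite{CNP06}, his result says that the class of $f$ amounts to the oriented manifold $K$ and the signature $\sigma(F)$.
In higher dimensions, the answers known to us concern special families.
Ekholm--Sz\H{u}cs \cite{ES06}, following Hughes--Melvin \cite{HM85}, treated homotopy spheres for even $n$.
Katanaga--N\'emethi--Sz\H{u}cs \cite{KNS14} treated the singularities of type $A$ for $n=3$.

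We solve Problem \ref{Q1} for all singularities and all $n\ge3$.
Let $\lambda$ and $\theta$ be the intersection form and the Seifert form on $L=H_n(F;\Z)$, and put $H=H_{n-1}(K;\Z)$.
For odd $n$, the \emph{height} $\iota\in\{0,1,\dots,\infty\}$ is the supremum of those $k\ge1$ for which some $x\in L$ has $\lambda(x,L)\subset2^k\Z$ and $\theta(x,x)$ odd. We put $\iota=0$ if there is no such $k$. In that case $\theta(x,x)\bmod2$ has an Arf invariant.
Let
\[\cK=\{3,7,15,31,63\}.\]
This is the set of $n\ge3$ for which a closed framed $2n$-manifold of Kervaire invariant one exists; see \cite{Bro69,HHR16,LWX24} and the references there.

\begin{maintheorem}\label{M1}
{\em For two isolated singularities in $\C^{n+1}$, $n\ge3$, the following are equivalent.
\begin{itemize}
\item[(a)] The inclusion maps of the links are equivalent.
\item[(b)] The links are orientation-preservingly diffeomorphic. In addition, the signatures $\sigma(F)$ agree if $n$ is even, and the heights agree if $n=3,7$.
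\item[(c)] The following invariants agree. For even $n$, they are $H$, $\sigma(F)$ and the discriminant quadratic form on $\Tors H$. For odd $n$, they are $H$ and $\iota$, together with the Arf invariant when $\iota=0$ and $n\notin\cK$.
\end{itemize}}
\end{maintheorem}

The proof converts $f$ into a stable framing of $K$ and glues two Milnor fibers along their boundaries.
The use of quadratic forms to study diffeomorphism types of such boundaries goes back to Wall and Durfee \cite{Wal62,Wal72,Dur77}; see also \cite{Cro02}. What we add is control of the framing.
The height is modeled on Barden's invariant $i(M)$ \cite{Bar65}.

Tanabe's second theorem shows that, for the simple surface singularities, $f$ is regularly homotopic to the immersion into $\R^4$ that Kinjo \cite{Kin15} built from the Dynkin diagram.
Following his description of that immersion, we call an immersion $\hat g\colon F\imm\C^n$ a \emph{Dynkin immersion} if it maps each member of a basis of vanishing cycles as a Whitney sphere (Definition \ref{dfn:Dynkin}).
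Put $g=\hat g|_K$, and let $j\colon\R^{2n}\into\R^{2n+1}\subset S^{2n+1}$ be the inclusion.

\begin{maintheorem}\label{M2}
{\em For $n\ge2$, every isolated singularity has a Dynkin immersion. It is unique and independent of the basis up to regular homotopy, and $j\circ g$ is regularly homotopic to $f$.
For $n\ge3$, the immersions $g,g'$ of two singularities are equivalent if and only if $f,f'$ are equivalent and $\mu=\mu'$.}
\end{maintheorem}

The classification leads to our second problem.

\begin{problem}\label{Q2}
{\it Which values of the invariants are taken by singularities?}
\end{problem}

Let $n$ be odd. Linear algebra forces $H\cong\Z^r\oplus T\oplus T$ with $T$ finite. It also forces $r\ge1$ if $\iota=\infty$, and it forces $\Z/2^\iota$ to be a direct summand of $T$ if $0<\iota<\infty$.
We call such pairs $(H,\iota)$ \emph{admissible}.

\begin{maintheorem}\label{M3}
{\em Let $n\ge3$ be odd. Every admissible pair $(H,\iota)$ is realized by an isolated singularity in $\C^{n+1}$, except possibly when $H$ is finite and $\iota\ge3$.}
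\end{maintheorem}

\begin{corollary*}
{\em A closed simply connected $5$-manifold is the link of an isolated hypersurface singularity if and only if it is spin.}
\end{corollary*}

The problem of which manifolds are links is surveyed in \cite{Kol12}, and recent computations for compound Du Val points are in \cite{IK26}.
Weighted homogeneous singularities cannot give the Corollary, because of Koll\'ar's obstructions to circle actions \cite{Kol06}.
Our germs have the form $w^2=z^3+y^\gamma z^2+b(x,y)$, and each tangent line of the curve $b=0$ contributes one direct summand to $(H,\iota)$. This localization is in the spirit of superisolated singularities \cite{Lue87}.

Problem \ref{Q2} is not solved completely here. We do not know whether the excepted pairs occur. We do not prescribe the Arf invariant, which matters only when $\iota=0$ and $n\notin\cK$, and we do not treat even $n$.

\subsection*{Organization}
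In \S\ref{S2} we introduce the immersions and their framings.
The algebra is in \S\ref{S3}, and the facts needed on handlebodies are in \S\ref{S4}.
In \S\ref{S5} we construct singularities with prescribed links.
The main theorems are proved in \S\ref{S6}.

\section{Hypersurface singularities and their immersions}\label{S2}

\subsection{Basic notions}
We use the following facts from \cite{Mil68}.
The link $K$ is $(n-2)$-connected, and $F$ is homotopy equivalent to a bouquet of $\mu$ spheres of dimension $n$.
For $n\ge3$, $F$ is a \emph{handlebody}, that is, a disk $D^{2n}$ with $n$-handles attached.
We view $F$ as a page in $S^{2n+1}$ with $\partial F=K$. It is isotopic in the ball to the nearby fiber of $h$.

We have $\lambda=\pm(\theta+(-1)^n\theta^T)$, and $H$ is the cokernel of $\lambda\colon L\to L^*$ for $n\ge2$.
Adding the square of a new variable to $h$ preserves $(L,\theta)$ up to sign \cite{Sak74,KN77}.

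\subsection{Framings}
A \emph{framing} is a homotopy class of stable trivializations of the tangent bundle, compatible with the orientation.
The embedding $F\subset S^{2n+1}$ frames $F$, and hence $K$. We call these framings \emph{canonical}.

\begin{lemma}\label{lem:SH}
{\em For $n\ge3$, the inclusion maps of two links are equivalent if and only if the links are diffeomorphic as framed manifolds.}
\end{lemma}

\begin{proof}
By general position we may replace $S^{2n+1}$ by $\R^{2n+1}$.
Since $H^1(K;\Z)=0$, a trivial oriented normal plane bundle has a unique trivialization up to homotopy.
By Hirsch's theorem \cite{Hir59}, regular homotopy classes of immersions with trivial normal bundle therefore correspond to homotopy classes of oriented trivializations of $TK\oplus\R^2$.
These are the same as framings, because $\SO(2n+1)\to\SO$ is $2n$-connected.
\end{proof}

\subsection{Immersions associated with Dynkin diagrams}
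Let $Q=\{z_0^2+\dots+z_n^2=1\}\subset\C^{n+1}$ and $z'=(z_1,\dots,z_n)$.
The map
\[\omega\colon Q\to\C^n,\qquad\omega(z_0,z')=(1+iz_0)z'\]
complexifies the Whitney sphere. It is an immersion near the real sphere $S^n\subset Q$, as we check in \S\ref{S6.2}.
Choose a morsification of $h$ and a distinguished basis of vanishing cycles $\delta_1,\dots,\delta_\mu\subset F$; these are the vertices of a Dynkin diagram.
The Morse lemma and parallel transport identify a neighborhood of each $\delta_i$ with a neighborhood of $S^n$ in $Q$.

\begin{definition}\label{dfn:Dynkin}
A \emph{Dynkin immersion} is an orientation-preserving immersion $\hat g\colon F\imm\C^n$ which is regularly homotopic to $\omega$ near each $\delta_i$.
\end{definition}

\section{Quadratic forms}\label{S3}

\subsection{Invariants}
A \emph{form} is a triple $(L,\lambda,q)$, where $L$ is a finitely generated free abelian group and $\lambda$ is a possibly degenerate bilinear form.
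For even $n$, $\lambda$ is symmetric and even, and $q(x)=\lambda(x,x)/2$.
For odd $n$, $\lambda$ is alternating, and $q\colon L\to\Z/2$ satisfies $q(x+y)=q(x)+q(y)+\lambda(x,y)$.
We write $L\sim L'$ if two forms become isometric after adding hyperbolic planes to both.

Let $H$ be the cokernel of $\lambda$, and put $L_k=\{x\mid\lambda(x,L)\subset2^k\Z\}$.
Then $L_k/2^kL=\Hom(H,\Z/2^k)$, and $q\bmod2$ defines a linear function
\[\bar q\colon L_1/2L=\Hom(H,\Z/2)\to\Z/2.\]
For odd $n$, the \emph{height} $\iota$ is $0$ if $\bar q=0$. Otherwise it is the supremum of the $k$ for which $\bar q$ is nonzero on some homomorphism that lifts to $\Z/2^k$.
If $\iota=0$, then $q$ descends to a nondegenerate quadratic form on $L/L_1$, whose Arf invariant we denote by $\Arf(L)$.
Adding a unimodular form changes neither $H$ nor $\iota$.

\begin{proposition}\label{prop:stable}
{\em The following are complete invariants for $\sim$.
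\begin{itemize}
\item[(i)] For even $n$: $H$, the signature, and the discriminant quadratic form of $L$ modulo its radical.
\item[(ii)] For odd $n$: $H$, $\iota$, and $\Arf(L)$ when $\iota=0$.
\end{itemize}}
\end{proposition}

\begin{proof}
(i) The radical splits off, and its rank is that of $H$.
Two nondegenerate even lattices have isomorphic discriminant quadratic forms if and only if they become isometric after adding even unimodular lattices $U,U'$ \cite[Theorem 1.3.1]{Nik79}; see also \cite{Wal72,Dur77}.
If the signatures agree, then $\sigma(U)=\sigma(U')$, and we add $-U$ to both sides. An even unimodular lattice of signature zero is hyperbolic, so (i) follows.

(ii) Suppose that the invariants of $L$ and $L'$ agree. After stabilization they have the same rank.
Each has a basis consisting of a basis of the radical and mutually orthogonal pairs $e_i,f_i$, with $\lambda(e_i,f_i)=d_i$ and $d_1\mid d_2\mid\cdots$. The $d_i$ are the same for $L$ and $L'$.
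The radical vectors and the pairs with even $d_i$ give a basis of $L_1/2L$. We first normalize $\bar q$ on this basis.

If $\iota=\infty$, then $q$ is nonzero on the radical. We arrange that $q=1$ on the first radical vector, and add that vector to the others as needed, so that $\bar q$ vanishes on them.

If $0<\iota<\infty$, use $\mathrm{SL}_2(\Z)$ to arrange $q(f_i)=0$ whenever $d_i$ is even.
Let $j$ be the last index for which $d_j$ has $2$-adic valuation $\iota$. Then $q$ vanishes on the radical and on the later pairs.
For $i<j$ with $d_i$ even, put $c=d_j/d_i$. The substitutions
\[(e_j,f_i)\mapsto(e_j+ce_i,\ f_i-f_j),\qquad(e_i,f_j)\mapsto(e_i+e_j,\ f_j-cf_i)\]
preserve the shape of the basis.
We have $q(e_i)=1$ for some $i\le j$ with $d_j/d_i$ odd, so the first substitution lets us assume $q(e_j)=1$.
The second then makes $q(e_i)=0$ for all $i<j$ with $d_i$ even.

Thus we may assume $(L,\lambda)=(L',\lambda')$ and $\bar q=\bar q'$.
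Then $q'=q+\lambda(\,\cdot\,,v)$ for some $v\in L$.
If $\iota>0$, we change $v$ by an element of $L_1$ to get $q(v)=0$.
If $\iota=0$, then $q(v)=\Arf(q')-\Arf(q)=0$.
In both cases the transvection $x\mapsto x+\lambda(x,v)v$ is an isometry from $q'$ to $q$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
{\em If $L$ is a primitive sublattice of a unimodular form $U$, then $L\oplus(-U)\sim-L^\perp$.}
\end{lemma}

\begin{proof}
Both $\lambda$ and $q$ vanish on the diagonal $\Delta=\{(x,x)\mid x\in L\}\subset L\oplus(-U)$.
The adjoint map $L\oplus(-U)\to\Delta^*$ is onto, because $U\to L^*$ is.
Choose vectors dual to a basis of $\Delta$, and correct them by elements of $\Delta$ so that $\lambda$ and $q$ vanish on their span.
Together with $\Delta$ they span a hyperbolic summand, whose complement is isometric to $\Delta^\perp/\Delta$.
Finally, $\Delta^\perp=\Delta\oplus(0\oplus L^\perp)$.
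\end{proof}

\section{General properties of framed handlebodies}\label{S4}

Let $n\ge3$, and let $F$ be a handlebody.
Each $x\in L=H_n(F)$ is represented by an embedded sphere, with normal bundle $\alpha(x)\in\pi_{n-1}(\SO(n))$.
By Wall \cite{Wal62},
\begin{equation}\label{eq:alpha}
\alpha(x+y)=\alpha(x)+\alpha(y)+\lambda(x,y)[TS^n],
\end{equation}
and every isomorphism between the triples $(L,\lambda,\alpha)$ of two handlebodies is induced by a diffeomorphism.

A framing of $F$ stably trivializes these normal bundles. It therefore lifts $\alpha(x)$ to an element $q(x)$ in the exact sequence
\begin{equation}\label{eq:seq}
\pi_n(\SO(n))\to\pi_n(\SO)\to\pi_n(\SO/\SO(n))\xrightarrow{\ \partial\ }\pi_{n-1}(\SO(n))\to\pi_{n-1}(\SO)\to0.
\end{equation}
The group $\pi_n(\SO/\SO(n))$ is $\Z$ for even $n$ and $\Z/2$ for odd $n$, and $(L,\lambda,q)$ is a form \cite{KM63}.
The same definitions apply to a closed $(n-1)$-connected $2n$-manifold. For odd $n$ the Arf invariant of its form is then the Kervaire invariant.

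For the canonical framing of a Milnor fiber we have $q(x)\equiv\theta(x,x)\pmod2$, as in \cite{Lev66}.
Indeed, the sphere is unknotted in $S^{2n+1}$. In its standard normal trivialization, the normal vector of $F$ is a map $S^n\to S^n$ of degree $\pm\theta(x,x)$. The class $q(x)$ is the image of this map under the surjection $\pi_n(\SO(n+1)/\SO(n))\to\pi_n(\SO/\SO(n))$.
Hence the two definitions of the height agree.

\begin{proposition}\label{prop:diffeo}
{\em If the forms of two framed handlebodies satisfy $L\sim L'$, then their boundaries are diffeomorphic as framed manifolds.}
\end{proposition}

\begin{proof}
Frame $S^n\times S^n$ as the boundary of $S^n\times D^{n+1}\subset\R^{2n+1}$.
An interior connected sum with it adds a hyperbolic plane to the form and leaves the framed boundary unchanged. So we may assume that $L$ and $L'$ are isometric.

Since $\alpha=\partial q$, the isometry is induced by a diffeomorphism $\psi\colon F\to F'$.
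The framing of $F$ and the pull-back of that of $F'$ differ by some $\xi\in\Hom(L,\pi_n(\SO))$.
They define the same $q$, so by \eqref{eq:seq} the values of $\xi$ come from $\pi_n(\SO(n))$.

Let $\gamma\colon D^n\to\SO(n)$ be the identity near $\partial D^n$.
The map $(s,t)\mapsto(s,\gamma(s)t)$ of a handle $D^n\times D^n$ extends by the identity to $F$, and acts trivially on $L$.
Along the core its derivative is $\mathrm{diag}(1,\gamma(s))$. It therefore changes $\xi$ on this handle by the stable class of $\pm\gamma$, and does not change it on the others.
After composing $\psi$ with such maps we have $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:W}
{\em Glue two handlebodies by an orientation-preserving diffeomorphism of their boundaries to form $W=F\cup(-F')$.
Then $W$ is $(n-1)$-connected, and $L$ and $-L'$ are primitive sublattices of the unimodular lattice $U=H_n(W)$. Each is the orthogonal complement of the other.}
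\end{lemma}

\begin{proof}
The boundary is $(n-2)$-connected, so the connectivity follows from van Kampen and Mayer--Vietoris.
Excision and duality turn the sequence of the pair $(W,F')$ into $0\to L'\to U\to L^*$, where the last map is the adjoint of the intersection form. The same holds for $(W,F)$.
\end{proof}

\section{Singularities with prescribed links}\label{S5}

In this section $n=3$. We write $x^3\in\Z/2$ for the cup cube of a class $x\in H^1(\,\cdot\,;\Z/2)$ of a closed oriented $3$-manifold. It is additive in $x$.

\subsection{The function $\bar q$ as a cup cube}

\begin{lemma}\label{lem:cube}
{\em Let $P(x,y,z)$ have an isolated singularity, with link $K_P$.
\begin{itemize}
\item[(i)] The function $\bar q$ of $P$ is the cup cube on $H^1(K_P;\Z/2)$.
\item[(ii)] If $P$ is the sum of a square and a reduced plane curve germ $\Gamma$, then the cup cube is nonzero if and only if some branch of $\Gamma$ has odd intersection number with the union of the others.
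\item[(iii)] The link $K$ of $w^2-P$ is the double cover of $S^5$ branched along $K_P$. The transfer
\[t\colon H^2(K;\Z/2)\to H^2(S^5,K_P;\Z/2)\cong H^1(K_P;\Z/2)\]
is an isomorphism, and $\bar q(\xi)=t(\xi)^3$.
\end{itemize}}
\end{lemma}

\begin{proof}
(i) For $a\in L_1$, the integral Bockstein of the corresponding class $x$ is represented by $\lambda(a,\cdot)/2$. Its self-linking number is $\pm\lambda(a,a)/4\in\Q/\Z$. This number also equals $\frac12\langle x\smile\mathrm{Sq}^1x,[K_P]\rangle=\frac12x^3$.

(ii) The germs $P$ and $\Gamma$ have the same Seifert form modulo $2$. For $\Gamma$, the group $L_1/2L$ is spanned by the boundary components of the Milnor fiber. On each of them, $\theta(x,x)$ is the stated intersection number up to sign.

(iii) The transfer sequence shows that $t$ is an isomorphism.
The Milnor fiber of $w^2-P$ is the double cover of the ball branched along that of $P$. The isomorphism of their lattices sends a cycle to the difference of the two lifts of a chain bounded by it \cite{KN77}.
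Modulo $2$, it therefore sends a surface $S\subset K_P$ to the preimage $\tilde C\subset K$ of a chain $C\subset S^5$ with $\partial C=S$, and it preserves $\bar q$.

Let $Z$ be a generic relative $2$-cycle of $(S^5,K_P)$, with preimage $\tilde Z$. The intersections of $\tilde C$ and $\tilde Z$ off $K_P$ come in pairs, so $\tilde C\cdot\tilde Z=S\cdot\partial Z$ modulo $2$.
Thus $t$ sends the Poincar\'e dual of $\tilde C$ to that of $S$. Now apply (i).
\end{proof}

\subsection{The construction}
A \emph{block} is a reduced germ $\beta(v,y)$ such that $\beta(0,y)$ is divisible by $y^2$ and $\beta(v,0)$ has finite order $p\ge1$.
We identify blocks that differ by a unit, so we may take $\beta$ to be a Weierstrass polynomial of degree $p$ in $v$.

Take blocks $\beta_1,\dots,\beta_m$ whose degrees satisfy $\sum p_i=3\gamma-1$ with $\gamma$ even.
Any list of blocks can be completed to such a list by copies of $y^2-v$.
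Choose distinct $c_1,\dots,c_m\in\C$, and put
\begin{equation}\label{eq:h}
b(x,y)=\prod_i y^{p_i}\beta_i(x/y-c_i,\,y),\qquad P=z^3+y^\gamma z^2+b,\qquad h=w^2-P.
\end{equation}
We regard $\{h=0\}$ as a family of curves over the $(x,y)$-plane.
Over $y\ne0$, rescaling $z$ by $y^\gamma$ and $w$ by $y^{3\gamma/2}$ identifies it with the pull-back of the family
\begin{equation}\label{eq:univ}
w^2=z^3+z^2+u
\end{equation}
by $u=b/y^{3\gamma}$.
The family \eqref{eq:univ} has total space $\C^2$. Its singular fibers are nodal and lie over $u=0$ and $u=-4/27$.

Blow up the origin of the plane, with chart $x=vy$ and exceptional curve $E_0$. Then
\[u=y^{-1}\prod_i\beta_i(v-c_i,y)\]
has a simple pole along $E_0$, and is indeterminate exactly at the points $v=c_i$ of $E_0$.
We pass to the graph of $u$. Near the $i$-th point, after shifting $v$, the graph is $uy=\text{(unit)}\cdot\beta_i(v,y)$.
It contains a new curve $E_i=\{v=y=0\}$, which $u$ maps isomorphically onto $\C P^1$.
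At points of $E_i$ with $u\ne0,\infty$, the functions $u,v$ are local coordinates.
At $u=0$ the graph has a singularity $sy=v^{p_i}$, where $s$ is a suitable coordinate.

The curves $u=0$ and $u=-4/27$ are therefore reduced. The fibers over $\{y=0,\ x\ne0\}$ are smooth, and the fiber over the origin is a cuspidal cubic.
Hence $h$ and $P$ have isolated singularities.

\subsection{Localization}
Choose a small disk $D$ in the $z$-line, and a much smaller ball $B$ in the $(x,y)$-plane, so that the roots of $P$ over $B$ lie inside $D$.
Put $X=\{h=0\}\cap(B\times D\times\C)$. This is a cone over $K$, and the projection $\pi\colon X\to B$ is proper.
For an abelian group $G$, let $\cH_G$ be the sheaf $R^1\pi_*G$ on $S^3=\partial B$. Let $\cE_G$ be the corresponding sheaf of the family \eqref{eq:univ}.

Removing the central fiber from $X\setminus0$ does not change $H^2$, since that fiber has real codimension $4$.
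The fibers of $\pi$ are homotopy equivalent to connected graphs, and $\pi$ has a section with $z\in\partial D$ constant.
The Leray spectral sequence therefore gives, naturally in $G$,
\begin{equation}\label{eq:leray}
\Hom(H,G)=H^2(K;G)\cong H^1(S^3;\cH_G).
\end{equation}

View $S^3$ as the boundary of a thin regular neighborhood of $\bigcup E_i$. Then
\[S^3=\Omega_0\cup\Omega_1\cup\dots\cup\Omega_m,\]
where $\Omega_0=\{|u|\ge10\}$ is a circle bundle over $E_0$ minus $m$ disks, and $\Omega_i$ is the part of $\{|u|\le10\}$ near $E_i$.

On $\Omega_0$ the sheaf $\cH_G$ is locally constant. Up to inversion, its monodromy $\tau$ along a circle fiber is that of \eqref{eq:univ} at infinity, which is the monodromy of the cusp $w^2=z^3$.
Since $\tau^2-\tau+1=0$, the map $\tau-1$ is invertible.
Thus $\cH_G$ has no cohomology on $\Omega_0$ or on its boundary tori, and Mayer--Vietoris gives
\[\Hom(H,G)=\bigoplus_{i\ge1}H^1(\Omega_i;\cH_G).\]
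By naturality in $G$, this comes from a decomposition $H=\bigoplus H_i$ with $\Hom(H_i,G)=H^1(\Omega_i;\cH_G)$.
Let $\bar q_i$ be the restriction of $\bar q$ to $\Hom(H_i,\Z/2)$, and let $\iota_i$ be its height. Then
\begin{equation}\label{eq:sum}
H=\bigoplus_iH_i,\qquad\iota=\max_i\iota_i.
\end{equation}
The other blocks affect $(\Omega_i,\cH_G)$ only by multiplying $u$ by a unit, which can be deformed to $1$. So $H_i$ depends only on $\beta_i$.

\subsection{The contribution of a block}
Fix $i$, and write $\Omega$, $\beta$, $p$ for $\Omega_i$, $\beta_i$, $p_i$.
Let $\Sigma$ be the link of $sy=v^p$, a lens space with $H_1(\Sigma)=\Z/p$. Let $\ell\subset\Sigma$ be the link of $u=0$. We have
\[\Omega=V\cup(S^1\times A),\qquad A=\{1/10\le|u|\le10\},\]
where $S^1$ is the circle of $\arg v$, and $V$ is $\Sigma$ minus a tubular neighborhood of the circle $\Sigma\cap E_i$.

The space $V$ is a solid torus, and $\arg y$ identifies $H_1(V)$ with $\Z$.
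The circle $S^1\subset\partial V$ has class $p$, and is the meridian of the solid torus $\Sigma\setminus V$.
The class of a component of $\ell$ is the intersection number of the corresponding branch of $\beta$ with $y=0$.
If $\beta$ has $r+1$ branches and $d$ is the greatest common divisor of these numbers, then $H_1(V,\ell)\cong\Z^r\oplus\Z/d$.

\begin{lemma}\label{lem:H}
{\em There is an exact sequence $0\to H_1(V,\ell)\to H_i\to\Z/p\to0$. Moreover, $\Tors H_i$ has the form $T\oplus T$.}
\end{lemma}

\begin{proof}
The total space of \eqref{eq:univ} over $|u|\le10$ is contractible, so $\cE_G$ has no cohomology on this disk.
On $|u|\le1/10$, its cohomology is the stalk $G$ at $0$, in degree $0$.
By excision and the K\"unneth formula, $H^k(\Omega,V;\cH_G)=H^{k-1}(S^1;G)$.

Over $|u|\le1/10$, evaluation on the vanishing cycle maps $\cE_G$ onto the constant sheaf $G$ extended by zero across $0$. The kernel is the constant sheaf $G$.
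Pulling back to $V$, we get $H^0(V;\cH_G)=G$ and
\begin{equation}\label{eq:V}
0\to H^1(V;G)\to H^1(V;\cH_G)\to H^1(V,\ell;G)\to0.
\end{equation}
The connecting map $H^0(V;\cH_G)\to H^1(\Omega,V;\cH_G)$ is an isomorphism. Hence
\begin{equation}\label{eq:Om}
0\to H^1(\Omega;\cH_G)\to H^1(V;\cH_G)\to H^1(S^1;G)
\end{equation}
is exact. On $H^1(V;G)$ the last map is, up to sign, restriction to $S^1$, that is, multiplication by $p$.
For $G=\Q/\Z$ this is onto, with kernel $\Z/p$. We obtain
\[0\to\Z/p\to\Hom(H_i,\Q/\Z)\to H^1(V,\ell;\Q/\Z)\to0,\]
and the stated sequence is its dual.

In particular, $H_i=0$ for the block $y^2-v$.
So any $H_i$ is the whole group $H$ of the germ built from $\beta$ and copies of $y^2-v$. It is thus the cokernel of an alternating form.
\end{proof}

Let $N$ be the double cover of $\Sigma$ branched along $\ell$, given by a square root of $u$.
It is the link of the surface singularity $z^2y=\beta(v,y)$.
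Let $\tr\colon H^1(N;\Z/2)\to H^1(\Sigma;\Z/2)$ be the transfer.

\begin{lemma}\label{lem:q}
{\em There is an isomorphism $\Hom(H_i,\Z/2)\cong H^1(N;\Z/2)$ under which
\[\bar q_i(x)=x^3+(\tr x)^3.\]
A homomorphism that vanishes on $H_1(V,\ell)$ corresponds to a class pulled back from $\Sigma$, and $\bar q_i$ vanishes on it.}
\end{lemma}

\begin{proof}
All coefficients are $\Z/2$.
The link $K_P$ is a threefold branched cover of $S^3$.
On each fiber of $\pi$, the transfer identifies $H^1$ with the functions on the roots of $P$ modulo constants. Equivalently, it identifies $H^1$ with the functions of trace zero, where the trace counts multiplicities.
This identifies $\cH_{\Z/2}$ with the trace zero summand of the direct image of the constant sheaf on $K_P$.
By naturality of the Leray spectral sequence, \eqref{eq:leray} then becomes the map $t$ of Lemma \ref{lem:cube}.
So $\Hom(H_i,\Z/2)$ consists of the classes $\xi\in H^1(K_P)$ that vanish outside the interior of the preimage $M$ of $\Omega$, and $\bar q_i(\xi)=\xi^3$.

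The equation $z^3+z^2+u=0$ gives
\[M=M_0\cup(S^1\times\Pi)\cup M_1.\]
Here $M_0$ is the double cover of $V$ near $z=0$, $M_1\cong V$ is the sheet near $z=-1$, and $\Pi$ is the pair of pants lying over $A$.
Filling $M_0$ and $M_1$ along $S^1$ gives $N$ and $\Sigma$.

Since $\xi$ vanishes on $\partial M$, it vanishes on $S^1$. Its restrictions to $M_0$ and $M_1$ therefore extend uniquely to classes $x\in H^1(N)$ and $x_1\in H^1(\Sigma)$.
The trace of $\xi$ is zero, so $x_1=\tr x$.
By \eqref{eq:Om}, the map $\xi\mapsto x$ is injective.
Conversely, for any $x$, the classes $x$ and $\tr x$ take the same value on the two inner boundary circles of $\Pi$. They extend to a class on $M$ that vanishes on $\partial M$, and then by zero to $K_P$. So the map is bijective.

Attach $D^2\times\Pi$ to $K_P\times[0,1]$ along $S^1\times\Pi\times\{1\}$.
This is a cobordism from $K_P$ to $N\sqcup\Sigma\sqcup N'$, for a third manifold $N'$.
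The class $\xi$ extends over it, and restricts to $x$, $\tr x$ and $0$ on these three ends. The formula follows.

Finally, the constant subsheaf used in \eqref{eq:V} is generated by the function equal to $1$ on the two sheets of $M_0$ and to $0$ on $M_1$.
So if $\xi$ vanishes on $H_1(V,\ell)$, then $x$ is a pull-back from $\Sigma$. In that case $x^3=0$ and $\tr x=0$, because the covering has degree $2$.
\end{proof}

\begin{proposition}\label{prop:table}
{\em The following blocks have the stated invariants. In row $8$, $d=2^k\ge2$, and $e\in\{2,4\}$ is chosen so that $d+e\equiv2\pmod4$.}
\[
\begin{array}{c|l|c|c|c}
 & \beta & p & H_i & \iota_i\\\hline
1 & y^2-v^p & \text{odd} & (\Z/p)^2 & 0\\
2 & y^3-v^p & 2^k\ge4 & (\Z/p)^2 & 0\\
3 & y^3-v^2 & 2 & (\Z/2)^2 & 1\\
4 & y^5-v^2 & 2 & (\Z/2)^2 & 0\\
5 & (y-v^2)^2-v^5 & 4 & (\Z/4)^2 & 2\\
6 & y^2-v^2 & 2 & \Z & 0\\
7 & (y-v)(y-v^2) & 3 & \Z & \infty\\
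8 & (y-v^d)^2-v^{2d+e} & 2d & \Z\oplus(\Z/d)^2 & k
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{The groups.} We apply Lemma \ref{lem:H}.
In rows 1--5 the block is irreducible, so $H_i=T\oplus T$ is an extension of $\Z/p$ by $\Z/p$. Hence $T=\Z/p$.
In row 7 we have $H_1(V,\ell)=\Z$. So $T\oplus T$ embeds in $\Z/3$, and $T=0$.

In rows 6 and 8 there are two branches, each of class $d$, where $d=1$ in row 6.
Then $T\oplus T$ is an extension of a subgroup of $\Z/2d$ by $\Z/d$. So $T$ is a cyclic $2$-group with $d\le|T|$ and $|T|^2\le2d^2$, which gives $T=\Z/d$.
It follows that $H_1(V,\ell)$ has image of index $2$ in $H_i/\Tors H_i\cong\Z$.
By Lemma \ref{lem:q}, $\bar q_i$ vanishes on the reduction of $\Hom(H_i,\Z)$.
This proves row 6, and shows $\iota_i\in\{0,k\}$ in row 8.

\emph{The heights.} It now suffices to decide in each row whether $\bar q_i=0$. This is clear in row 1.
The cup cube on the lens space $\Sigma$ is nonzero exactly when $p\equiv2\pmod4$. So the term $(\tr x)^3$ matters only in rows 3 and 4.
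There $\ell$ is connected, and the transfer sequence shows that $\ker\tr$ consists of the pull-backs from $\Sigma$.
Since $H^1(N;\Z/2)$ has dimension $2$, the function $(\tr x)^3$ is nonzero, and its kernel is the line of pull-backs.

In rows 2 and 3, a linear change of $y,z$ turns $z^2y=\beta$ into $z^3+y^3+v^p=0$.
So $N$ is a threefold cyclic branched cover of $S^3$, and its deck transformation $\tau$ satisfies $1+\tau+\tau^2=0$ on $H^1(N;\Z/2)$.
The cup cube is additive and $\tau$-invariant, hence zero. This proves rows 2 and 3.

In the other rows, $z^2y=\beta$ is quadratic in $v$ or in $y$. We complete the square and apply Lemma \ref{lem:cube}(ii). The resulting curves $\Gamma$ are as follows.
\begin{itemize}
\item Row 4: $\Gamma=y(y^4-z^2)$. The branch $z=y^2$ meets the others with multiplicity $1+2$.
\item Row 5: $\Gamma=z^4+4v^2z^2+4v^5$. The branches have leading terms $z=\pm2iv$ and $z^2=-v^3$. The first meets the others with multiplicity $1+2$.
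\item Row 7: $\Gamma=(v+v^2+z^2)^2-4v^3$. There are two smooth branches, which meet with multiplicity $3$.
\item Row 8: $\Gamma=z^4+4v^dz^2+4v^{2d+e}$. The branches have leading terms $z=\pm2iv^{d/2}$ and $z=\pm iv^{(d+e)/2}$. The last meets the others with multiplicity $d+(d+e)/2$, which is odd.
\end{itemize}
So the cup cube on $N$ is nonzero in all four rows. This proves rows 5, 7 and 8.
In row 4, $x^3$ and $(\tr x)^3$ are nonzero linear functions on a plane that vanish on the same line. They are equal, and so $\bar q_i=0$.
\end{proof}

\section{Main results}\label{S6}

\subsection{On Main Theorem \ref{M1}}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Give $F$ and $F'$ their canonical framings, and let $L,L'$ be their forms.

(c)$\Rightarrow$(a). By Proposition \ref{prop:stable} we have $L\sim L'$, unless $n\in\cK$, $\iota=0$ and the Arf invariants differ.
In that case, take a closed framed $2n$-manifold of Kervaire invariant one, and make it $(n-1)$-connected by framed surgery.
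Its interior connected sum with $F$ has the same framed boundary and the other Arf invariant.
So in every case Proposition \ref{prop:diffeo} and Lemma \ref{lem:SH} give (a).

(a)$\Rightarrow$(b). By Lemma \ref{lem:SH}, we may glue $W=F\cup(-F')$ so that it is framed.
Lemmas \ref{lem:W} and \ref{lem:glue} give $L\oplus(-U)\sim L'$.
For odd $n$, the heights therefore agree.
For even $n$, we have $\sigma(F)-\sigma(F')=\sigma(W)=0$, since $W$ is framed.

(b)$\Rightarrow$(c). For $n=3,7$ there is nothing to prove.
Otherwise, form $W=F\cup(-F')$ with the given diffeomorphism. This manifold need not be framed.
Restricting $TW$ to spheres defines a homomorphism $\kappa\colon U\to\pi_{n-1}(\SO)$, which vanishes on $L$ and on $L^\perp=-L'$.

\emph{Case 1: $n$ is even.}
The sublattice $R=L\cap L^\perp$ is the radical of both $L$ and $L'$.
The lattice $U_0=R^\perp/R$ is unimodular, and its signature is $\sigma(F)-\sigma(F')=0$.
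We claim that $U_0$ is even.

The parity of $\lambda(x,x)$ is the class $w_n$ of the stable bundle $\kappa(x)$.
If $n\equiv2\pmod4$, it vanishes, because $w_n$ is zero for all bundles over $S^n$ when $n\ne1,2,4,8$ \cite{Mil58}.
If $4\mid n$, then $\pi_{n-1}(\SO)=\Z$. Since $L+L^\perp$ has finite index in $R^\perp$, the map $\kappa$ vanishes on $R^\perp$. This proves the claim.

So $U_0$ is hyperbolic. Lemma \ref{lem:glue}, applied to $L/R\subset U_0$, gives $L/R\sim L'/R$, and (c) follows.

\emph{Case 2: $n$ is odd and $n\ne3,7$.}
Now $TS^n$ is nontrivial, so the map $\partial$ in \eqref{eq:seq} is injective.
It has a retraction $\rho$. Indeed, $\pi_{n-1}(\SO)=0$ unless $n\equiv1\pmod8$, and in that case $\pi_{n-1}(\SO)=\Z/2$ and $\pi_{n-1}(\SO(n))=(\Z/2)^2$ \cite{Ker60}.
By \eqref{eq:alpha}, $\rho\circ\alpha$ is a quadratic refinement on $U$ that extends those of $L$ and $L'$.
Lemma \ref{lem:glue} gives $L\oplus(-U)\sim L'$. So the heights agree, and if $\iota=0$ the Arf invariants differ by $\Arf(U)$.
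It remains to show that $\iota=0$ and $\Arf(U)=1$ imply $n\in\cK$.

Suppose first that $\kappa\ne0$.
Since $\kappa$ vanishes on $L^\perp$, we have $\kappa=\lambda(x,\cdot)\bmod2$ for a primitive $x\in L$.
Since $\kappa$ vanishes on $L$, we have $x\in L_1$. Hence $q(x)=0$, because $\iota=0$, and so $\alpha(x)=0$.
Surgery on $x$ produces a closed $(n-1)$-connected manifold with lattice $x^\perp/\Z x$. It has the same Arf invariant, and it has $\kappa=0$.

We may therefore assume that $\kappa=0$.
Then $W$ is framed off a point, and the resulting refinement is $\rho\circ\alpha$.
The obstruction to extending the framing lies in the kernel of the $J$-homomorphism on $\pi_{2n-1}(\SO)$ \cite[proof of Theorem 3.1]{KM63}.
This kernel is zero, because $2n-1\equiv1,5\pmod8$ \cite{Ada66}.
So $W$ is framed and has Kervaire invariant one, which means $n\in\cK$.
\end{proof}

\subsection{On Main Theorem \ref{M2}}\label{S6.2}

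\begin{proof}[Proof of Main Theorem \ref{M2}]
By \cite{Hir59,Poe62}, regular homotopy classes of orientation-preserving immersions $F\imm\R^{2n}$ correspond to homotopy classes of oriented trivializations of $TF$.
These are the same as framings, because $F$ is homotopy equivalent to a bouquet of $n$-spheres and $n\le2n-2$.
A framing is determined by its restrictions to the spheres $\delta_i$.
We show that the canonical framing agrees with that of $\omega$ near each $\delta_i$.

Morsification, parallel transport and the Morse lemma isotope the embedding of a neighborhood of $\delta_i$ in $\C^{n+1}$ to the standard embedding of a neighborhood of $S^n\subset Q$.
Consider the holomorphic maps
\[\Phi_t(z_0,z')=\bigl((1-t)z_0,\ (1+itz_0)z'\bigr),\qquad0\le t\le1.\]
Let $v=(v_0,v')$ be a complex tangent vector of $Q$ at $a\in S^n$, so that $a\cdot v=0$. Then
\[d\Phi_t(v)=\bigl((1-t)v_0,\ (1+ita_0)v'+itv_0a'\bigr).\]
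Suppose that this vanishes. For $t<1$ we get $v_0=0$ at once.
For $t=1$, pairing the second entry with $a'$ gives $v_0(-a_0+i(1-2a_0^2))=0$, so again $v_0=0$.
In both cases $v'=0$ follows.

Thus $\Phi_t$ is a regular homotopy near $S^n$ from the inclusion to $(0,\omega)$.
Normal framings of codimension two are unique over $S^n$, so the two framings agree.

The Dynkin immersions are therefore exactly the immersions that induce the canonical framing. This gives existence, uniqueness and independence of the basis.
By Hirsch's theorem, $j\circ\hat g$ is regularly homotopic to the inclusion of the page. Hence $j\circ g$ is regularly homotopic to $f$.

Now let $n\ge3$. By Hopf's theorem, the normal degree of $g$ is $\chi(F)=1+(-1)^n\mu$. This proves the ``only if'' part.
For the converse, identify $K$ and $K'$ as framed manifolds.
The trivializations of $TK\oplus\R$ given by $g$ and $g'$ differ by an element in the kernel of the second map of the exact sequence
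\[\Z=[K,\Omega S^{2n}]\to[K,\SO(2n)]\to[K,\SO(2n+1)].\]
The generator of $\Z$ changes a trivialization inside a disk by the clutching map of $TS^{2n}$, and so changes the normal degree by $\pm2$.
If $\mu=\mu'$, the two trivializations are therefore homotopic, and $g$ is regularly homotopic to $g'$.
\end{proof}

For $n=2$ we have $\pi_2(\SO)=0$, so every orientation-preserving immersion $F\imm\R^4$ is a Dynkin immersion.
In particular, the immersions $g_G$ of \cite{Tan24} are the case of the simple surface singularities.

\subsection{On Main Theorem \ref{M3}}

\begin{proof}[Proof of Main Theorem \ref{M3}]
Adding two squares to $h$ changes neither $H$ nor $\iota$, so we may assume $n=3$.
If $\iota>0$, choose one block of height $\iota$ from Proposition \ref{prop:table}:
\begin{itemize}
\item row 7, if $\iota=\infty$;
\item row 8, if $\iota$ is finite and $H$ is infinite;
\item row 3 or row 5, if $H$ is finite.
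\end{itemize}
By admissibility, its group is a direct summand of $H$.
The complement, or all of $H$ if $\iota=0$, is a sum of copies of $\Z$ and of groups $(\Z/p)^2$ with $p$ a prime power.
Rows 1, 2, 4 and 6 supply these with height $0$.
Complete the list by copies of $y^2-v$, and form the germ \eqref{eq:h}. By \eqref{eq:sum}, it has invariants $(H,\iota)$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of the Corollary]
Links are stably parallelizable, hence spin.
By Smale \cite{Sma62}, a closed simply connected spin $5$-manifold is determined up to diffeomorphism by $H_2$, and $H_2$ has the form $\Z^r\oplus T\oplus T$.
Apply Main Theorem \ref{M3} with $n=3$ and $\iota=0$.
\end{proof}

\begin{example}
The link of
\[w^2=z^3+y^6z^2+(x^3-y^5)\bigl((x-y)^9-y^{11}\bigr)(x^5-32y^5)\]
has $H_2=(\Z/3)^2\oplus(\Z/9)^2$.
By \cite[Theorem 3]{Kol06}, it has no fixed point free circle action. So it is not the link of any weighted homogeneous singularity.
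\end{example}

\begin{example}
For odd $n$, the singularity $A_{2d-1}$ has $H=\Z$. Its radical is generated by the sum of $d$ pairwise disjoint vanishing cycles.
So $\iota=\infty$ for odd $d$, and $\iota=0$ for even $d$.
For $n\in\cK$, the class of $f$ is therefore exactly the parity of $d$. The case $n=3$ is the result of \cite{KNS14}.
\end{example}

\end{document}
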